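\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\pr}{2.5D-PR}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\title{2.5D Visibility Representations and\\ 3D Grid Drawings in Linear Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study 2.5D pole representations (\pr{}), where vertices are vertical segments standing on integer points of the plane $z=0$ and edges are unobstructed, non-crossing lines of sight between their tops. We prove that every $d$-degenerate graph with $n$ vertices and maximum degree $\Delta$ has a \pr{} of height at most $d+1$ on a square of side $O_d(\sqrt n+\Delta)$. It follows that: $(i)$ Every graph of bounded degree has a straight-line 3D grid drawing of volume $O(n)$. This settles a problem going back to Pach, Thiele, and T\'oth (1997), for which the best bound was $O(n\log n)$; $(ii)$ Every graph with $m$ edges has a one-bend 3D grid drawing of volume $O(n+m+\Delta^2)$, which is optimal for $K_n$ and for all regular graphs; $(iii)$ A 3D grid with $V$ points can support $2^{\Theta(V\log V)}$ crossing-free graphs, which answers a question of Dujmovi\'c, Morin, and Sheffer.
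\end{abstract}

\section{Introduction}

A \emph{visibility representation} draws vertices as disjoint objects, and edges as segments that join two objects and avoid all others. In three dimensions, the classical objects are rectangles~\cite{Bose98} and boxes~\cite{FM99} that see each other along the coordinate axes. Arleo et al.~\cite{Arleo} proposed a 2.5D model in which the boxes stand on the plane $z=0$, together with a grid version of it. These models cannot represent all graphs of bounded degree: $K_{20}$ has no 2.5D box representation, and the grid version allows at most $4n-6\sqrt n$ edges on $n$ vertices~\cite{Arleo}.

If lines of sight may take any direction, every graph can be represented, and the question becomes how much room is needed. We consider \emph{2.5D pole representations (\pr{})}. Here the boxes are thinned to vertical segments standing on grid points, and the lines of sight join their tops and do not cross. Removing the poles leaves a \emph{3D grid drawing}, that is, a crossing-free straight-line drawing with vertices in $\mathbb Z^3$. Minimizing its volume is a basic problem of three-dimensional graph drawing.

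Cohen et al.~\cite{CELR} showed that $K_n$ needs volume $\Theta(n^3)$. Pach, Thiele, and T\'oth~\cite{PTT} obtained $O(n^2)$ for graphs of bounded chromatic number, and raised the problem for graphs of bounded degree. For these graphs, Dujmovi\'c and Wood~\cite{DW} proved $O(n^{3/2})$. Balogh and White~\cite{BW} then proved $O(d^2n\log n)$ for all $d$-degenerate graphs. Linear volume is known for outerplanar graphs~\cite{FLW} and, through queue layouts, for planar graphs~\cite{DJMMUW}. That route is closed for graphs of bounded degree, whose queue number is unbounded~\cite{Wood}.

With one bend per edge, the volume for $K_n$ was reduced to $O(n^3/\log^2 n)$ by Morin and Wood~\cite{MW} and to $O(n^{2.5})$ by Devillers et al.~\cite{DELPW}. Applying~\cite{BW} to a subdivision gives $O(n^2\log n)$, against a lower bound of $\Omega(n^2)$.

Our results are the following.
\begin{itemize}
\item Every $d$-degenerate graph with $n$ vertices and maximum degree $\Delta$ has a \pr{} of height at most $d+1$ on a square of side $O_d(\sqrt n+\Delta)$ (Sections~\ref{se:grid} and~\ref{se:main}).
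\item Hence every graph of bounded degree has a 3D grid drawing of linear volume (Section~\ref{se:drawings}).
\item Every graph with $m$ edges has a one-bend drawing of volume $O(n+m+\Delta^2)$. In particular, the optimal volume for $K_n$ is $\Theta(n^2)$ (Section~\ref{se:drawings}).
\item The $k\times k\times4$ grid supports $2^{\Theta(k^2\log k)}$ crossing-free graphs (Section~\ref{se:drawings}). Dujmovi\'c, Morin, and Sheffer~\cite{DMS} determined the corresponding growth rate in dimension four and higher, and left dimension three open.
\end{itemize}

The logarithm in~\cite{BW} has a geometric cause. In a random drawing of linear volume, an edge is crossed $\Theta(\log n)$ times in expectation, so a union bound finds no free position for a new vertex. We show that a fraction $n^{-\eps}$ of the positions is nevertheless free. Gaining a logarithm in this way goes back to Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS}, and our reweighting of surviving positions follows Johansson's colouring method (see~\cite{MR}). We also borrow the use of a curve modulo a prime~\cite{CELR,PTT}, and the classification of crossings by rational points and lattice planes~\cite{DMS}.

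\section{Preliminaries}\label{se:prelim}

A \emph{pole} is a segment from $(x,y,0)$ to its \emph{top} $(x,y,z)$, where $x,y,z$ are integers and $z\ge1$ is its \emph{height}. A \emph{\pr{}} maps vertices to disjoint poles, and each edge to the segment between the two tops. An edge meets poles only at its own ends, and two edges meet only at a common end. The \emph{volume} of a drawing is the number of integer points in its bounding box. A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbours, called its \emph{parents}.

We need two tail bounds for finite random processes. Both follow from Ville's inequality: a non-negative supermartingale that starts at $1$ ever reaches $y$ with probability at most $1/y$. Logarithms are natural.

\begin{lemma}\label{le:sum}
Let $\xi_t\in[0,b]$ be determined by the first $t$ steps of a process, let $\mu_t=\sum_{\tau\le t}\E[\xi_\tau\mid\text{first $\tau-1$ steps}]$, and let $N\ge e^4$. With probability at least $1-2N^{-10}$, for all $t$,
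\[
\sum_{\tau\le t}\xi_\tau\le\min\{\,2\mu_t+10b\log N,\ \ N^{1/4}\mu_t+40b\,\}.
\]
\end{lemma}
\begin{proof}
For $\theta>0$, convexity gives $e^{\theta\xi_t/b}\le1+(e^\theta-1)\xi_t/b$. Therefore $\exp\bigl((\theta\sum_{\tau\le t}\xi_\tau-(e^\theta-1)\mu_t)/b\bigr)$ is a supermartingale. Apply Ville's inequality with $y=N^{10}$, for $\theta=1$ and for $\theta=\frac14\log N$.\qed
\end{proof}

We say that $Z_t$ is \emph{$(b,T)$-bounded} if $|Z_t-Z_{t-1}|\le b$ for all $t$ and $\sum_t|Z_t-Z_{t-1}|\le T$.

\begin{lemma}\label{le:mart}
Let $Z_t$ be a supermartingale and let $0<f\le T$.
\begin{enumerate}
\item[(a)] If $Z_t$ is $(b,T)$-bounded, then $Z_t\le Z_0+f$ for all $t$, except with probability $\exp(-f^2/(4bT))$.
\item[(b)] Suppose that $Z_t\ge0$ and $Z_0\le f$. Declare some outcomes of each step to be \emph{escapes}, and let $\eta_t$ be the conditional probability of an escape at step $t$. Suppose that, on all histories without escapes, $Z_t$ is $(b,T)$-bounded, $\eta_t\le b/T$, and $\sum_t\eta_t\le1/2$. Then $Z_t\le4f$ at all times before the first escape, except with probability $\exp(-f^2/(36bT))$.
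\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\theta=f/(2bT)$. The product $\prod_{\tau\le t}(1+\theta(Z_\tau-Z_{\tau-1}))$ is a non-negative supermartingale. Since $\log(1+y)\ge y-y^2$ for $|y|\le1/2$, it is at least $\exp(\theta(Z_t-Z_0)-\theta^2bT)$. Apply Ville's inequality.

(b) Modify the process by conditioning each step on not being an escape. Every history without escapes becomes at least as likely as before. Let $\varphi_t=\prod_{\tau\le t}(1-\eta_\tau)\ge1/2$. In the modified process $\varphi_tZ_t$ is a supermartingale, and it is $(3b,3T)$-bounded because $Z_t\le2T$. By (a) it stays at most $2f$, except with the stated probability.\qed
\end{proof}

\section{Conflicts on a Layered Grid}\label{se:grid}

In this section we choose the possible positions of the tops and classify the ways in which two edges can cross. Fix $d\ge1$, let $c=d+1$, and fix a prime $\pi>10c$. From now on, $K$ and the constants in $O(\cdot)$ depend only on $d$, and $K$ may change from one occurrence to the next. For a large integer $M$, put
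\[
N=M^2,\qquad H=N^{1/10},\qquad R=4\pi\,c!\,M/H .
\]
For $1\le i\le c$, the $i$-th \emph{layer} is
\[
L_i=\{(\pi a+i,\ \pi b+i^2,\ i): a,b\in\{1,\dots,M\}\}.
\]
Its $N$ points are called \emph{sites}. Distinct sites have distinct projections to $z=0$. A \emph{link} is a segment between two sites of different layers. It is \emph{clear} if the greatest common divisor of its $x$-difference and its $y$-difference is less than $\pi$.

\begin{lemma}\label{le:sites}
\begin{enumerate}
\item[(a)] A non-horizontal line contains at most two sites.
\item[(b)] A clear link meets the poles whose tops are sites only at its own ends.
\item[(c)] If $P$ is a set of at most $d$ sites outside $L_j$, then at least $0.8N$ sites of $L_j$ are joined to all of $P$ by clear links.
\end{enumerate}
\end{lemma}
\begin{proof}
Modulo $\pi$, the sites of $L_i$ project to the point $(i,i^2)$ of a parabola, and no three points of this parabola are collinear. This gives (a).

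Consider a link $pq$ whose greatest common divisor is $g$. The integer points inside its projection are the projections of $p+\frac kg(q-p)$ with $0<k<g$. If $g<\pi$, then $k/g\not\equiv0,1\pmod\pi$, so these points are not on the parabola. This gives (b).

We always have $\pi\nmid g$ and $g\le2\pi M$. For given $p$ and $g$ there are at most $(M/g+1)^2$ choices of $q\in L_j$. Summing over $g>\pi$, at most $N/\pi+O(M\log M)$ links from $p$ to $L_j$ are not clear. This gives (c).\qed
\end{proof}

A horizontal line whose direction is a primitive integer vector $v$ has \emph{norm} $\|v\|_\infty$. A non-horizontal plane has the norm of its horizontal lines. Such a line or plane is \emph{rich} if its norm is at most $R$. A \emph{mark} is a point on the line of some link that is not a site, and whose $z$-coordinate is a rational number in $[1,c]$ with denominator $h\le H$ in lowest terms. We call $h$ the \emph{denominator} of the mark.

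Two links \emph{conflict} if they have no common end, and either their lines meet at a mark or they lie in a common rich plane.

\begin{lemma}\label{le:cross}
If two links without a common end intersect, then they conflict.
\end{lemma}
\begin{proof}
Write their lines as $z\mapsto(A+zB,z)$ and $z\mapsto(A'+zB',z)$. The vectors $A,A',B,B'$ become integral when multiplied by $c!$, and $\|B\|_\infty,\|B'\|_\infty\le2\pi M$. By Lemma~\ref{le:sites}(a), the lines are distinct and their common point is not a site. Thus $B\ne B'$, and the point has a rational $z$-coordinate $a/h$, in lowest terms. If $h\le H$, it is a mark. Otherwise, the equation $h(A-A')=-a(B-B')$ shows that $h$ divides $c!(B-B')$. The plane of the two links has horizontal direction $B-B'$, so its norm is at most $4\pi\,c!\,M/h\le R$.\qed
\end{proof}

For a site $p$ and a link $s$, let $Q(p,s)$ be the set of sites $q$ such that $pq$ is a link that conflicts with $s$. Note that $q\in Q(p,s)$ if and only if $p\in Q(q,s)$. If $p$ is an end of $s$, the set is empty. Otherwise it lies in the plane $\langle p,s\rangle$ through $p$ and $s$. We will often use that \emph{within each layer, $Q(p,s)$ lies on one horizontal line}.

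\begin{lemma}\label{le:count}
\begin{enumerate}
\item[(a)] A horizontal line contains at most $M$ sites. It contains at most $2M/r$ if it is rich of norm $r$, and $O(H)$ if it is not rich. There are at most $4r$ directions of norm $r$, and at most $2rM$ lines of each such direction meet a given layer.
\item[(b)] The line of a link carries at most $ch$ marks of denominator $h$. Such a mark lies on the lines of at most $9N/h^2$ links between two given layers.
\item[(c)] For every link $s$, the rich planes through $s$ contain $O(N/H)$ sites in total, and $\sum_p|Q(p,s)|=O(N\log N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) and the first claim of (b) are immediate. Let $pq$ and $p'q'$ be links between the same two layers whose lines pass through a mark of denominator $h$. Write the mark as $(1-a/k)p+(a/k)q$ with $a,k$ coprime, so that $k\ge h$ and $a\ne0,k$. Then $(k-a)(p-p')=-a(q-q')$. Hence the horizontal vectors $p-p'$ and $q-q'$ belong to $a\pi\mathbb Z^2$ and $(k-a)\pi\mathbb Z^2$, respectively. One of $|a|,|k-a|$ is at least $h/2$. The corresponding end determines the link and has at most $(2M/h+1)^2\le9N/h^2$ positions.

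There is one plane through $s$ for each horizontal direction. So the two quantities in (c) are $O(\sum_{r\le R}r\cdot M/r)$ and $O(\sum_{h\le H}h\cdot N/h^2+\sum_{r\le R}r\cdot N/r^2)$.\qed
\end{proof}

\section{2.5D Pole Representations of Degenerate Graphs}\label{se:main}

We first describe a random process that places the vertices one at a time, and list its invariants. We then show that, with positive probability, no invariant ever fails.

Let $G$ be $d$-degenerate, with $n$ vertices and maximum degree at most $\sqrt n$. Colour it greedily, and let $z(v)\in\{1,\dots,c\}$ be the colour of $v$. Put $\eps=1/100$ and $M=\lceil C\sqrt n\rceil$. Here $C$ is sufficiently large in terms of $d$, and $n$ is sufficiently large in terms of $C$. Thus
\[
\deg(v)/M\le1/C\qquad\text{and}\qquad\sum_v\deg(v)\le2dN/C^2 .
\]

\paragraph{The process.}
Step $t$ places the $t$-th vertex $w$ at a site $p_w\in L_{z(w)}$ and draws the edges to its parents. Let $P_t$ be the set of sites of these parents.

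A \emph{pattern} is a set of at most $2d$ links and at most two sites. For a site $q$ and a set $P$ of sites outside its layer, let
\[
S(P,q)=\{q\}\cup\{pq:p\in P\}.
\]
A step \emph{hits} a site if it places its vertex there. It hits a link if one of its edges conflicts with that link, and it hits a pattern if it hits one of its members. Let $\rho_t(S)$ be the probability that step $t$ hits $S$, given the earlier steps. The \emph{weight} of $S$ at time $t$ is
\[
W_t(S)=\begin{cases}0&\text{if one of the steps $1,\dots,t$ has hit $S$,}\\ \prod_{\tau\le t}(1-\rho_\tau(S))^{-1}&\text{otherwise.}\end{cases}
\]
It is a martingale with $W_0(S)=1$.

For a rich line $\ell$ of norm $r$, let $\beta(\ell)$ be the sum of $\deg(u)/(Mr)$ over the vertices $u$ placed on $\ell$ so far. The line is \emph{full} if $\beta(\ell)\ge2/C$. A site $q$ is \emph{eligible} for $P$ if it lies on no full line and all links $pq$ with $p\in P$ are clear.

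\smallskip\noindent
\textbf{Rule.} \emph{Step $t$ chooses $p_w$ among the sites $q\in L_{z(w)}$ eligible for $P_t$, with probability proportional to $W_{t-1}(S(P_t,q))$.}
\smallskip

Since no vertex is placed on a full line, we always have $\beta(\ell)\le3/C$.

\paragraph{The invariants.}
A step \emph{uses} a mark if the line of one of its edges passes through the mark. It uses a site if it hits it, and we give sites the denominator $1$. The \emph{load} of a property at time $t$ is the sum, over $\tau\le t$, of the conditional probability that step $\tau$ has the property.

A \emph{fork} is a triple $(u,u',w)$ in which $u,u'$ are distinct parents of $w$. For a mark $x$ and a placed parent $u$ of $w$, let $q_x(u,w)$ be the site of $L_{z(w)}$ on the line through $p_u$ and $x$, if there is one.

The invariants at time $t$ are as follows. In (I1)--(I3), $L_j$ is any layer and $P$ is any set of sites outside it.
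\begin{itemize}
\item[(I1)] If $|P|\le d$, the sum of $W_t(S(P,q))$ over the eligible $q\in L_j$ is at least $N/2$.
\item[(I2)] If $|P|\le d+1$, then $\sum_{q\in L_j}W_t(S(P,q))\le4N$.
\item[(I3)] If $|P|\le d$ and $\ell$ is a rich line of norm $r$, then $\sum_{q\in\ell\cap L_j}W_t(S(P,q))\le8M/r$.
\item[(I4)] Let $x$ be a mark of denominator $h$ and let $i\ne j$. Let $P$ consist of at most $d$ sites outside $L_i$, and $P'$ of at most $d-1$ sites outside $L_j$. Then
\[
\sum W_t\bigl(S(P,p)\cup S(P'\cup\{p\},q)\bigr)\le36N/h^2,
\]
where the sum is over the pairs $p\in L_i$, $q\in L_j$ that are collinear with $x$.
\item[(I5)] The load of using a given mark or site of denominator $h$ is at most $1/(Ch^2)$.
\item[(I6)] The load of hitting a given link is at most $\frac{\eps}{3d}\log N$.
\item[(I7)] For two distinct links, the load of hitting both in the same step is at most $1$.
\item[(I8)] The degrees of the vertices placed on any horizontal line sum to at most $M\log^2N$. For any mark $x$ and link $g$, at most $M\log^2N$ forks $(u,u',w)$ with $u,u'$ placed satisfy $q_x(u,w)\in Q(p_{u'},g)$.
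\end{itemize}

All invariants hold at time $0$. We stop the process, and freeze all variables, as soon as an invariant fails. Thus a step is executed only if the invariants held at all earlier times. An invariant is \emph{safe} if, with probability $1-o(1)$, it holds at every time reached, including the last.

Invariants (I1)--(I4) have $N^{O(1)}$ instances, and we will bound each failure probability by $\exp(-N^{\Omega(1)})$. Lemma~\ref{le:sum} will be applied to $O(N^5)$ sums in total. We take these union bounds without further comment.

\begin{lemma}\label{le:basic}
The following hold for every executed step $t$.
\begin{enumerate}
\item[(a)] The new vertex lands on a given site with probability at most $2N^{\eps-1}$. It lands on a given rich line of norm $r$ with probability at most $16/(Mr)$, and on any given horizontal line with probability at most $16/M$.
\item[(b)] Every pattern $S$ has $\rho_t(S)\le K/M$, $W_t(S)\le2W_{t-1}(S)$, and $W_t(S)\le N^\eps$.
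\item[(c)] There is $\kappa=\kappa(d)$ such that, for every pattern $S\cup S'$ with $S\cap S'=\emptyset$,
\[
\tfrac12W_{t-1}(S\cup S')\le W_{t-1}(S)\,W_{t-1}(S')\le\kappa\,W_{t-1}(S\cup S').
\]
\item[(d)] The load of drawing an edge inside a given rich plane is at most $K/C$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $t$. By (I1), a site $q$ is chosen with probability at most $2W_{t-1}(S(P_t,q))/N$. Part (a) follows from $W_{t-1}\le N^\eps$, (I3), and Lemma~\ref{le:count}(a).

To hit a link $s$, the new vertex must land in $Q(p,s)$ for some $p\in P_t$, hence on one of $d$ lines. So $\rho_t(S)\le K/M$. By (I5) and (I6), the load of hitting $S$ is at most $\frac23\eps\log N+O(1)$. Consequently, if $S$ has not been hit, then $\log W_t(S)$ equals this load up to $o(1)$. This proves (b).

The sum of the loads of hitting $S$ and of hitting $S'$ is at least the load of hitting $S\cup S'$. By (I5) and (I7), it exceeds that load by at most $|S||S'|$. This proves (c).

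Let $\Pi$ be a rich plane of norm $r$. By (a), each edge whose parent end lies in $\Pi$ contributes at most $16/(Mr)$ to the load in (d). The total is at most $16\sum\beta(\ell)\le48c/C$, summed over the lines $\ell$ of $\Pi$ at heights $1,\dots,c$.\qed
\end{proof}

\begin{lemma}\label{le:sums}
Invariants (I2), (I3), and (I4) are safe.
\end{lemma}
\begin{proof}
Each instance concerns a martingale $Z_t$ that is the total weight of at most $f$ patterns. Suppose that a step that is not an escape hits at most $y$ of them, where $y\ge f/M$. A weight increases to at most $N^\eps$, and may then drop to $0$ once. By Lemma~\ref{le:basic}(b), $Z_t$ is therefore $(b,T)$-bounded on histories without escapes, with $b=KyN^\eps$ and $T=2fN^\eps$.

In each case below, an escape has probability $O(1/M)$ per step and total load at most $1/2$. Moreover, $Z_t=0$ from the first escape on, and $f/y\ge H/K$. So Lemma~\ref{le:mart}(b) gives $Z_t\le4f$ for all $t$, except with probability $\exp(-H/(KN^{2\eps}))$.

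\smallskip\noindent -- \textbf{(I2).} Take $f=N$ and no escapes. A new edge $g$ conflicts with $pq$ only if $q\in Q(p,g)$, so we can take $y=KM$.

\smallskip\noindent -- \textbf{(I3).} Take $f=2M/r$, where $\ell$ lies at height $j$. An escape is a step that, for some $p\in P$, draws an edge that lies in the plane through $p$ and $\ell$ and does not end at $p$. Its load is at most $K/C$ by Lemma~\ref{le:basic}(d). Such an edge either conflicts with $pq$ or ends at $q$, for each site $q\in\ell$. So afterwards all patterns have been hit. If a step is not an escape, then $Q(p,g)$ meets $\ell$ at most once for each new edge $g$ and each $p\in P$. We can take $y=K$.

\smallskip\noindent -- \textbf{(I4).} Take $f=9N/h^2$. An escape is a step that uses $x$. Its load is at most $1/C+K/M$ by (I5). An edge whose line contains $x$ conflicts with, or shares an end with, each link $pq$ in the sum. So afterwards all patterns have been hit.

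Now let $g$ be an edge whose line avoids $x$. If $g$ conflicts with $pq$, then $p$ lies in the plane through $x$ and $g$. If $g$ conflicts with another link of the pattern, then $p$ or $q$ lies in $Q(a,g)$ for some $a\in P\cup P'$. Since $p$ and $q$ determine each other, we can take $y=KM$.\qed
\end{proof}

\begin{lemma}\label{le:lower}
With probability at least $1/2$, (I1) holds at every time reached.
\end{lemma}
\begin{proof}
Let $Z_t$ be the sum of $W_t(S(P,q))$ over the sites $q\in L_j$ joined to all of $P$ by clear links. By Lemma~\ref{le:sites}(c), $Z_0\ge0.8N$. As for (I2), this martingale is $(KMN^\eps,2N^{1+\eps})$-bounded. Lemma~\ref{le:mart}(a), applied to $-Z_t$, shows that it stays at least $0.7N$, except with probability $\exp(-N^{\Omega(1)})$.

It remains to discard the sites on full lines. Let $\ell$ be a rich line of norm $r$. Put $\xi_u=\deg(u)/(Mr)\le1/C$ if $u$ is placed on $\ell$, and $\xi_u=0$ otherwise. If $\ell$ becomes full, then
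\[
\sum_{u<u'}\xi_u\xi_{u'}\ge\tfrac12\bigl(\beta(\ell)^2-\beta(\ell)/C\bigr)\ge1/C^2 .
\]
By Lemma~\ref{le:basic}(a), the left side has expectation at most
\[
\Bigl(\sum_u\frac{16\deg(u)}{Nr^2}\Bigr)^2\le\frac K{C^4r^4}.
\]
So $\ell$ becomes full with probability at most $K/(C^2r^4)$. At most $Kr^2M$ lines of norm $r$ contain a site. Hence the sum of $8M/r$ over all lines that become full has expectation at most $KC^{-2}N\sum_r r^{-3}$. For large $C$, this sum is at most $N/10$ with probability at least $3/4$. Since (I3) is safe, the lemma follows.\qed
\end{proof}

\begin{lemma}\label{le:crowd}
Invariant (I8) is safe.
\end{lemma}
\begin{proof}
For the first part, apply Lemma~\ref{le:sum} to the degrees of the vertices that land on the line. We have $b\le\sqrt n$, and $\mu_t\le KM$ by Lemma~\ref{le:basic}(a).

For the second part, count a fork $(u,u',w)$ at the step that places the later of $u,u'$. This vertex must land on a line determined by the earlier one. Indeed, if it is $u'$, it must lie in $Q(q_x(u,w),g)$. If it is $u$, then $q_x(u,w)$ must lie on the line that contains $Q(p_{u'},g)\cap L_{z(w)}$, so $p_u$ lies in the plane through $x$ and that line. (If $x$ is at height $z(w)$, then $q_x(u,w)$ does not exist.) There are $O(n)$ forks, and a step completes $O(\sqrt n)$ of them. So Lemma~\ref{le:sum} applies with $b,\mu_t\le KM$. Both counts stay below $KM\log N$.\qed
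\end{proof}

The next lemma is the main step. It shows that the choice of a parent does not bias its later neighbours towards any particular mark.

\begin{lemma}\label{le:marks}
Invariant (I5) is safe.
\end{lemma}
\begin{proof}
Let $D=144\kappa$, and first let $x$ be a mark of denominator $h$. For each edge $uw$, with $u$ a parent of $w$, we define a term $Y_{uw}(t)$.
\begin{itemize}
\item Before $u$ is placed, $Y_{uw}(t)=D^d/h^2$.
\item When $u$ is placed and $w$ is not, $Y_{uw}(t)=D^k\,W_t(S(P,q))$. Here $q=q_x(u,w)$, $P$ is the set of sites of the placed parents of $w$, and $k$ is the number of its unplaced parents. If $q$ does not exist, the term is $0$.
\item From the step that places $w$ on, the term keeps its previous value.
\end{itemize}

We claim that each term is a supermartingale. Only steps that place a parent of $w$ need to be checked. In the two computations below, $W$ stands for $W_{t-1}$.

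Suppose that step $t$ places $u$, and let $P'$ be the set of sites of the parents of $w$ placed earlier. By (I1) and Lemma~\ref{le:basic}(b), the conditional expectation of $Y_{uw}(t)$ is at most
\[
D^{d-1}\,\frac4N\sum W(S(P_t,p))\,W(S(P'\cup\{p\},q)),
\]
summed over the pairs $p\in L_{z(u)}$, $q\in L_{z(w)}$ collinear with $x$. In a non-zero summand, $p$ and $q$ are unoccupied, so the two patterns are disjoint. By Lemma~\ref{le:basic}(c) and (I4), the expectation is at most $D^{d-1}\cdot144\kappa/h^2=Y_{uw}(t-1)$.

Suppose next that $u$ is already placed and that step $t$ places another parent of $w$, at a site $a$. We may assume that $q$ exists and is unoccupied, since otherwise the term remains $0$. In particular $q\notin P_t$. By Lemma~\ref{le:basic}(b,c),
\[
W_t(S(P\cup\{a\},q))\le4\,W(S(P,q))\,W(\{aq\}).
\]
By (I1), Lemma~\ref{le:basic}(c), and (I2), the conditional expectation of $W(\{aq\})$ is at most
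\[
\frac2N\sum_aW(S(P_t,a))\,W(\{aq\})\le\frac{2\kappa}N\sum_aW(S(P_t\cup\{q\},a))\le8\kappa .
\]
Since $k$ decreases by one and $D\ge32\kappa$, the claim follows.

Let $Z_t$ be the sum of the terms, so that $Z_0\le f:=dD^dn/h^2$. An escape is a step that uses $x$. Consider a step that is not an escape.
\begin{itemize}
\item It places a parent of $w$ for $O(\sqrt n)$ terms $Y_{uw}$.
\item It hits the site $q_x(u,w)$ for at most $\sqrt n$ terms, because this site and $x$ determine $p_u$.
\item If a new edge $g$ conflicts with the link from $p_u$ to $q_x(u,w)$, then $p_u$ lies in the plane through $x$ and $g$. By (I8), this happens for $O(M\log^2N)$ terms.
\item By (I8), a new edge conflicts with the link from another parent of $w$ to $q_x(u,w)$ for $O(M\log^2N)$ terms.
\end{itemize}
Every term is at most $KN^\eps$, and the terms not listed change by a factor $1+O(1/M)$. Each term has $O(1)$ phases, in each of which it increases and may then drop to $0$. So $Z_t$ is $(KMN^\eps\log^2N,\ KN^{1+\eps})$-bounded on histories without escapes. The escape probabilities satisfy the same bounds as for (I4). Since $f^2/N^{3/2+2\eps}\ge N^{0.07}$, Lemma~\ref{le:mart}(b) gives $Z_t\le4f$ before the first escape, except with probability $\exp(-N^{\Omega(1)})$.

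The step that places $w$ uses $x$ with probability at most $\frac2N\sum_uY_{uw}$, and these terms are then frozen. So up to and including the first escape, the load of using $x$ is at most
\[
8f/N\le8dD^d/(C^2h^2)\le1/(Ch^2).
\]
Afterwards the load does not grow: a second link through $x$ either conflicts with the first, or coincides with it and has both ends occupied.

If $x$ is a site, take one term $D^kW_t(S(P,x))$ for each vertex $w$ whose layer contains $x$, and freeze it when $w$ is placed. The second computation above shows that it is a supermartingale. An escape is again a step that uses $x$. Any other step hits the pattern of $w$ only if a parent of $w$ lies in $Q(x,g)$ for a new edge $g$. By (I8), this concerns $O(M\log^2N)$ terms. The rest of the argument is the same, with $h=1$.\qed
\end{proof}

\begin{lemma}\label{le:links}
Invariants (I6) and (I7) are safe.
\end{lemma}
\begin{proof}
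We may assume (I5), which is safe. Fix a link $s$. Conflicts with $s$ at marks have load at most $\sum_{h\le H}ch/(Ch^2)\le(K/C)\log N$.

For a placed vertex $u$, put $\xi_u=\deg(u)/(Mr)\le1/C$ if $p_u$ is not an end of $s$ and the plane $\langle p_u,s\rangle$ is rich of norm $r$. Otherwise put $\xi_u=0$. By Lemma~\ref{le:basic}(a), conflicts with $s$ in rich planes have load at most $16\sum_u\xi_u$. The conditional expectation of $\xi_u$ is at most
\[
\sum_{r\le R}4r\cdot\frac{16}{Mr}\cdot\frac{\deg(u)}{Mr}\le\frac{K\deg(u)\log N}N .
\]
Lemma~\ref{le:sum} gives $\sum_u\xi_u\le(K/C)\log N$. For large $C$, this proves (I6).

Now let $s\ne s'$ be links. Their lines are distinct by Lemma~\ref{le:sites}(a). There are two ways for a step to hit both.

\smallskip\noindent -- \textbf{One new edge $pq$, with $p\in P_t$, conflicts with both.}
The lines of $s$ and $s'$ share at most one mark, and the load of using it is at most $1/C$. We set such edges aside.

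Suppose that $s$ and $s'$ lie in a plane $\Pi$ that contains $p$. Then $pq$ lies in $\Pi$. If $\Pi$ is rich, the load is at most $K/C$ by Lemma~\ref{le:basic}(d). If not, there are $O(H)$ choices for $q$, and by (I8) the load is $O(M\log^2N\cdot HN^{\eps-1})=o(1)$.

Otherwise the planes $\langle p,s\rangle$ and $\langle p,s'\rangle$ are distinct, so $p$ determines $q$. Moreover, either $p$ lies in a rich plane through $s$ or $s'$, or the line of $pq$ passes through a mark on the line of $s$ and a different mark on the line of $s'$. By Lemma~\ref{le:count}, this confines $p$ to a fixed set $U$ of $O(N/H+H^4)=O(N/H)$ sites. By Lemmas~\ref{le:sum} and~\ref{le:basic}(a), the degrees of the vertices placed in $U$ sum to $O(N^{1+\eps}/H)$. So the load is $O(N^{2\eps}/H)=o(1)$.

\smallskip\noindent -- \textbf{Two different new edges conflict with $s$ and $s'$.}
These edges form a fork $(u,u',w)$ with $u$ before $u'$. By symmetry it suffices to treat the case in which $uw$ conflicts with $s$ and $u'w$ with $s'$. By Lemma~\ref{le:basic}(a), the fork contributes to the load at most
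\[
\zeta=\min\bigl\{16/M,\ \ 2N^{\eps-1}\,|Q(p_u,s)\cap Q(p_{u'},s')|\bigr\}.
\]
Charge $\zeta$ to the step that places $u'$. A step is charged at most $16d\sqrt n/M\le K/C$.

A given site $q$ belongs to $Q(p_{u'},s')$ only if $u'$ lands in $Q(q,s')$, which has probability at most $16/M$. So the conditional expectations of all charges sum to at most
\[
KN^{\eps-3/2}\sum_u\deg(u)\,|Q(p_u,s)| .
\]
The last sum is $O(N^{1+\eps}\log N)$, by Lemma~\ref{le:sum} with $b=KN$, Lemma~\ref{le:basic}(a), and Lemma~\ref{le:count}(c). We can therefore apply the second bound of Lemma~\ref{le:sum} to the charges, with $b=K/C$ and $\mu_t=O(N^{2\eps-1/2}\log N)$. Their total is at most $K/C+o(1)$.

\smallskip
Altogether the load of hitting both links is at most $K/C+o(1)\le1$.\qed
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
For every $d\ge1$ there is a constant $C_d$ with the following property. Every $d$-degenerate graph with $n$ vertices and maximum degree $\Delta$ has a \pr{} whose poles have height at most $d+1$ and stand in a square of side $C_d(\sqrt n+\Delta)$.
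\end{theorem}
\begin{proof}
By adding isolated vertices, we may assume that $n\ge\Delta^2$ and that $n$ is large in terms of $d$. By Lemmas~\ref{le:sums}--\ref{le:links}, with positive probability no invariant fails, so the process places all vertices.

Each step chooses a pattern of positive weight. Hence its site is unoccupied, and its edges conflict with no earlier edge. Edges without a common end are drawn in different steps, so they are disjoint by Lemma~\ref{le:cross}. Edges with a common end meet only there, by Lemma~\ref{le:sites}(a). All edges are clear, so they avoid the poles by Lemma~\ref{le:sites}(b). Finally, the sites project into a square of side $\pi M+c^2$.\qed
\end{proof}

\section{3D Grid Drawings of Optimal Volume}\label{se:drawings}

The tops and edges of the representation in Theorem~\ref{th:main} form a 3D grid drawing of volume $O_d(n+\Delta^2)$. A graph of maximum degree $\Delta$ is $\Delta$-degenerate, so we obtain the following.

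\begin{theorem}\label{th:degree}
For every fixed $\Delta$, every $n$-vertex graph of maximum degree at most $\Delta$ has a straight-line 3D grid drawing of volume $O(n)$.
\end{theorem}

In a \emph{one-bend drawing}, each edge may have one bend, which must lie at an integer point. A box with $V$ integer points holds fewer than $8V$ non-crossing segments between integer points, because their midpoints are distinct points of $\frac12\mathbb Z^3$~\cite{BCMW}. So a graph with $n$ vertices and $m$ edges needs volume $\Omega(n+m)$, with or without bends.

\begin{theorem}\label{th:bend}
Every graph with $n$ vertices, $m$ edges, and maximum degree $\Delta$ has a one-bend 3D grid drawing of volume $O(n+m+\Delta^2)$, with an absolute constant. The optimal volume is thus $\Theta(n+m)$ for every regular graph, and $\Theta(n^2)$ for $K_n$.
\end{theorem}
\begin{proof}
Subdivide each edge once. The result is $2$-degenerate and has $n+m$ vertices. Apply Theorem~\ref{th:main} and regard the new vertices as bends. In a regular graph, $\Delta^2\le\Delta n=2m$.\qed
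\end{proof}

\begin{theorem}\label{th:count}
The number of crossing-free straight-line graphs with vertices in the $k\times k\times4$ grid is $2^{\Theta(k^2\log k)}$.
\end{theorem}
\begin{proof}
Such a graph has $O(k^2)$ edges, chosen among $O(k^4)$ segments. This gives the upper bound. There are $2^{\Omega(n\log n)}$ pairwise non-isomorphic $n$-vertex graphs of maximum degree three. For a suitable $n=\Theta(k^2)$, Theorem~\ref{th:main} with $d=3$ draws each of them in the grid.\qed
\end{proof}

\section{Open Problems}

Three questions remain. $(i)$ Can the term $\Delta^2$ be removed from the volume? Our proof uses $\Delta\le\sqrt n$, so for degenerate graphs with much larger degrees the bound of~\cite{BW} is still the better one. A positive answer would give one-bend drawings of volume $O(n+m)$ for all graphs. $(ii)$ What is the correct dependence on the degree in Theorem~\ref{th:degree}? We have not tried to optimize it, and $O(\Delta^2n)$ is a natural target. $(iii)$ Can drawings of linear volume be constructed deterministically in near-linear time?

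\end{document}
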